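\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\diam}{diam}

\title{Shearing the Brownian sphere:\\ The Brownian pair of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the scaling limit of uniform planar quadrangulations with $n$ faces and three tight boundaries of prescribed lengths of order $n^{1/4}$. Here tight means shortest in the homotopy class. The limit, in the Gromov--Hausdorff--Prokhorov sense, is obtained by cutting the Brownian sphere along the geodesic triangle spanned by three uniform points and gluing the two halves back with a shift. For longer boundaries, the limit is a deterministic metric graph.
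\end{abstract}

\tableofcontents

\section{Introduction}

Large random maps, equipped with a rescaled graph distance, converge to random fractal surfaces. The basic example is the convergence of uniform planar quadrangulations to the Brownian sphere, due to Le Gall \cite{LG13} and Miermont \cite{M13}. Bettinelli and Miermont \cite{BM17,BM26} extended it to all compact orientable surfaces with a boundary. In their theorems, a quadrangulation with $n$ faces has boundaries of length of order $n^{1/2}$. This is much larger than its diameter, which is of order $n^{1/4}$, and the boundary curves of the limit have dimension $2$.

In classical geometry, one rather cuts surfaces along closed geodesics, and the elementary block is the pair of pants with geodesic boundary. The corresponding notion for maps is that of a \emph{tight} boundary, which has minimal length in its free homotopy class. Bouttier, Guitter and Miermont \cite{BGM22} enumerated planar maps with three tight boundaries by a bijection, and showed in \cite{BGM24} that tight boundaries underlie the topological recursion for maps. A quadrangulation with three ordinary boundaries contains a tight one, delimited by shortest loops around the three holes, and the limit law of the lengths of these loops and of the areas they delimit is computed in \cite{BGM22}. To the best of our knowledge, the convergence of tight pairs of pants as metric spaces has remained open, and no limit has been constructed. It does not follow from \cite{BM26}, since prescribing the lengths of the shortest loops amounts to conditioning on an event whose probability tends to zero. The present work settles this question.

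Fix $a=(a_1,a_2,a_3)\in(0,\infty)^3$ and set $\kappa_n=(9/8n)^{1/4}$. Let $X_n$ be uniform among planar maps with $n$ quadrangles and three tight boundaries of lengths $\ell^n_1,\ell^n_2,\ell^n_3$, where $\kappa_n\ell_i^n\to a_i$. We prove in Theorem \ref{main} that
\begin{equation}\label{intro}
(X_n,\kappa_n d_{\rm gr})\xrightarrow[n\to\infty]{(d)}\bP_a
\end{equation}
in the Gromov--Hausdorff--Prokhorov sense, jointly with the three boundaries. We call $\bP_a$ the \emph{Brownian pair of pants}. To construct it, pick three uniform points in the Brownian sphere and cut along the three geodesics joining them. This gives two triangles. Extend each of them by a half-line at every corner, so that its sides become infinite geodesics. Then glue the sides in pairs, with shifts that are linear functions of $a$. If $a$ satisfies the triangle inequalities, the shifts are the numbers $(a_j+a_k-a_i)/2$. The half-lines wind around three closed curves of lengths $a_1,a_2,a_3$, which form the boundary. This parallels the construction of a hyperbolic pair of pants from two ideal triangles \cite[Section 3.4]{Th}, an analogy already pointed out in \cite{BGM22} at the discrete level.

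Our starting point is the bijection of \cite{BGM22}, which cuts $X_n$ into two triangles and three diangles. After removing some small slices, the same five pieces can be reassembled into a uniform quadrangulation with three marked vertices, whose limit is known. We then have to show that both operations, cutting and gluing, pass to the limit. Surgery along geodesics is a central tool in \cite{LG13,BM17,BM26}, and we borrow from these works the idea of rerouting a geodesic so that it meets each seam only once. Two difficulties are specific to our setting. First, the seams spiral and are not geodesics of $X_n$. We deal with this by projecting $X_n$ onto a metric graph. Second, the triangles are not isometrically embedded in the sphere. Because geodesics coalesce, a triangle may have slits, whose two banks are at distance zero in the sphere. We identify the limit of the triangles by planar arguments (Lemma \ref{key}), without using any encoding by labelled trees.

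We also show that $\bP_a$ has dimension $4$, and that two of its boundaries share an arc with positive probability (Proposition \ref{geom}). When the boundary lengths are much larger than $n^{1/4}$, the maps converge to a deterministic graph with two vertices (Theorem \ref{long}). This is an analogue of the degeneration of hyperbolic surfaces with long boundaries to ribbon graphs (see \cite{Do}). We do not treat other topologies, nor the case where some $a_i$ vanishes.

Section \ref{sec:prel} recalls the results that we use. Section \ref{sec:pants} defines $\bP_a$ and proves three geometric lemmas. In Section \ref{sec:aux}, we show that gluing is continuous and that the slices are negligible. The convergence \eqref{intro} is established in Section \ref{sec:conv}, and Section \ref{sec:long} deals with long boundaries.

\section{Preliminaries}\label{sec:prel}

\subsection{Tight quadrangulations and their building blocks}\label{sec:bgm}

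Let $\ell=(\ell_1,\ell_2,\ell_3)$ be positive integers with an even sum. Consider planar maps with three labelled faces of degrees $\ell_1,\ell_2,\ell_3$, the boundaries, and $n$ inner faces, all of degree $4$. We puncture the sphere in each boundary face, and we let $\Q_n(\ell)$ be the set of those maps in which every boundary contour is a shortest closed path in its free homotopy class. We let $\Q_n(0)$ be the set of planar quadrangulations with $n$ faces and three distinct labelled vertices. Maps are viewed as geodesic spaces, each edge being a segment of length one.

\paragraph{The pieces.} The following objects are taken from \cite[Section 2]{BGM22}. Each is a planar map with one boundary face and inner faces of degree $4$, with marked boundary corners listed counterclockwise. A boundary interval is \emph{strict} if it is the unique geodesic between its endpoints.

A \emph{triangle} has marked corners $c_1,c_{12},c_2,c_{23},c_3,c_{31}$. Its sides $[c_1,c_2]$, $[c_2,c_3]$, $[c_3,c_1]$ are geodesics meeting only at their endpoints. The half-sides $[c_{12},c_2]$, $[c_{23},c_3]$, $[c_{31},c_1]$ are strict. The two half-sides adjacent to each $c_i$ have the same length, and every geodesic from $c_i$ to $c_{i+1}$ visits $c_{i,i+1}$.

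A \emph{diangle} has marked corners $c_1,c_{12},c_2,c_{21}$. Its sides $[c_1,c_2]$ and $[c_2,c_1]$ are geodesics. The half-sides $[c_{12},c_2]$ and $[c_{21},c_1]$ are strict, and meet the opposite side only at $c_2$ and $c_1$ respectively. The \emph{exceedance} is the length of $[c_1,c_{12}]$ minus that of $[c_{21},c_1]$, and the diangle is \emph{balanced} if it vanishes.

In both cases the $c_{ij}$ are called attachment points. The half-sides required to be strict are red, and the other ones are blue.

A \emph{slice} is a diangle of exceedance $1$ with $c_{12}=c_2$. Its base is the edge $[c_2,c_{21}]$ and its apex is $c_1$. Slices are counted, according to their inner faces, by the series $R=1+3gR^2$. Those with $j\geq1$ inner faces are in bijection with rooted pointed quadrangulations with $j$ faces whose root edge points towards the marked vertex. The bijection consists in cutting along a geodesic, and it preserves distances to that vertex, which becomes the apex (see \cite{BG12} and \cite[Appendix A]{BGM22}).

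\begin{proposition}[{\cite[Propositions 2.1 and 2.2]{BGM22}}]\label{slices}
For $e\geq0$, a diangle of exceedance $e$ can be cut along paths, in a bijective way, into a balanced diangle and a sequence of $e$ slices. The bases of the slices form a boundary interval of length $e$ of the diangle, with one endpoint in the balanced diangle.
\end{proposition}

\paragraph{Skeletons.} A \emph{skeleton} $\Gamma$ is a planar map with two vertices of degree $3$, three labelled faces, and nonnegative edge lengths. It is either a theta graph or a dumbbell. For a half-edge $h$, we write $\sigma h$ for the next half-edge clockwise around its vertex, $\iota h$ for the other half of its edge, and $e(h)$ for the length of this edge. Faces are the cycles of $\sigma\iota$, and the perimeter of a face is the sum of $e(h)$ over the cycle.

Every $a\in(0,\infty)^3$ is the vector of perimeters of a skeleton. If $a$ satisfies the triangle inequalities, take the theta graph with lengths $(a_j+a_k-a_i)/2$. If $a_i\geq a_j+a_k$, take the dumbbell with loops of lengths $a_j,a_k$ and a bridge of length $(a_i-a_j-a_k)/2$. The resulting metric graph $\Gamma_a$ depends only on $a$, and its cycles have length at least $\min_i a_i$. We write $\Theta_0$ for the theta skeleton with zero lengths.

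Given a skeleton with integer lengths, choose a triangle for each vertex and a diangle of exceedance $e$ for each edge of length $e$. Join them at their attachment points as prescribed by the skeleton. This creates three new faces, along which red and blue intervals alternate. In each of them, starting from the attachment points, sew red edges to blue edges as one matches opening and closing parentheses. The unmatched blue edges form a boundary face. If there are none, the face closes up on a marked vertex.

\begin{theorem}[{\cite[Section 3]{BGM22}}]\label{bgm}
Let $n\geq1$. For a skeleton with integer lengths and positive perimeters $\ell$, this procedure is a bijection from the families of pieces with $n$ inner faces in total onto $\Q_n(\ell)$. For the skeleton $\Theta_0$, it is a bijection onto $\Q_n(0)$.
\end{theorem}

\subsection{Convergence of marked metric spaces}

We consider compact metric spaces equipped with a finite measure and three compact subsets, which may be points. Such spaces converge in the marked Gromov--Hausdorff--Prokhorov (GHP) sense if they can be embedded isometrically in a common compact space, so that the spaces and the subsets converge for the Hausdorff distance and the measures converge weakly. This topology is Polish on isometry classes \cite[Section 1.3]{BM26}. Forgetting the measures gives the marked Gromov--Hausdorff topology.

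\subsection{The Brownian sphere}

Let $(S,d,\mu)$ be the Brownian sphere of unit area, and let $x_1,x_2,x_3$ be independent points with law $\mu$. Let $Q_n$ be uniform in $\Q_n(0)$, with distances multiplied by $\kappa_n$ and mass $1/n$ on each vertex. Then
\begin{equation}\label{sphere}
(Q_n,x_1^n,x_2^n,x_3^n)\xrightarrow[n\to\infty]{(d)}(S,x_1,x_2,x_3)
\end{equation}
in the marked GHP sense, where the $x_i^n$ are the marked vertices. This is the theorem of \cite{LG13,M13}, in the form given in \cite[Theorem 7]{LG19}, after sampling three vertices. Moreover, by \cite{CS}, a uniform rooted quadrangulation $q_j$ with $j\geq1$ faces satisfies
\begin{equation}\label{moment}
\E[\diam(q_j)^4]\leq Cj .
\end{equation}

Indices are taken modulo $3$. The following properties hold almost surely.
\begin{itemize}
\item[(B1)] $S$ is a geodesic space homeomorphic to the $2$-sphere \cite{LGP}.
\item[(B2)] There is a unique geodesic $G_j$ from $x_{j+1}$ to $x_{j+2}$ \cite{LG10,M09}, and $\mu(G_j)=0$.
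\item[(B3)] $G_1\cap G_2\cap G_3=\varnothing$.
\end{itemize}
The second part of (B2) holds because $\mu$ does not charge sets of dimension less than $4$, which is the dimension of $S$ \cite{LG07}. In particular $x_j\notin G_j$. Mourichoux \cite{Mou} proved that no point of $S$ is the common endpoint of three disjoint geodesics any two of which concatenate into a geodesic. This gives (B3), which was first observed in \cite{BG09}.

By (B2), the two geodesics ending at $x_i$ intersect along an arc $[x_i,y_i]$. By (B3), these three arcs are disjoint. Thus $G=G_1\cup G_2\cup G_3$ consists of a Jordan curve $C$ through $y_1,y_2,y_3$ and of the arcs $[x_i,y_i]$. The set $S\setminus G$ has two components. Each is a Jordan domain bounded by $C$, slit along those arcs $[x_i,y_i)$ that it contains.

\section{The Brownian pair of pants}\label{sec:pants}

\subsection{Ideal pieces and their gluing}\label{sec:ideal}

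Fix a skeleton $\Gamma$. An \emph{ideal triangle} at a vertex of $\Gamma$ is a geodesic space with a finite measure and three isometric embeddings $\lambda_h$ of $\R$, indexed by the half-edges at this vertex, such that
\[
\lambda_h(-t)=\lambda_{\sigma h}(t)\qquad\text{for }t\geq K.
\]
An \emph{ideal diangle} on an edge $\{h,\iota h\}$ is defined likewise, with two embeddings such that
\[
\rho_h(t)=\rho_{\iota h}(e(h)-t)\qquad\text{for }|t|\geq K.
\]
The embeddings are the \emph{sides}. We require that the points with parameter $|t|>K$ form half-lines, attached by their origins to the rest of the piece, and that this rest is compact. We call $K$ a \emph{bound}, and we always take it larger than the perimeters of $\Gamma$. The trivial pieces are the infinite tripod and the line, with zero measure.

A sequence of ideal pieces \emph{converges} if they have a common bound and can be embedded, together with the limit, in one metric space, with Hausdorff convergence of the spaces, uniform convergence of the sides and weak convergence of the measures. Edge lengths may vary along the sequence.

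Given an ideal piece for each vertex and each edge, let $Y$ be their disjoint union, and declare $\lambda_h(t)\sim\rho_h(t)$ for all $h$ and $t$. A \emph{chain} from $y$ to $z$ is a sequence $y=y_0,z_0,y_1,z_1,\dots,y_r,z_r=z$, where $y_q,z_q$ lie in the same piece and $z_q\sim y_{q+1}$. Its cost is $\sum_q d(y_q,z_q)$. The \emph{gluing} of the pieces is the metric quotient of $Y$ for the infimum of the costs, equipped with the image measure.

For $t\geq K$, the points $\lambda_h(t+e(h))$ and $\lambda_{\sigma\iota h}(t)$ have the same image in the gluing. Hence, if $h$ belongs to a face of perimeter $a_i>0$, the image of $\lambda_h(t)$ is an $a_i$-periodic function of $t\geq K$. The closed curve that it describes is the \emph{boundary} $\partial_i$. If all perimeters are positive, the gluing is therefore the image of the compact set $Y^{2K}$ obtained by deleting the points of parameter $|t|>2K$.

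A discrete triangle or diangle becomes an ideal piece when a half-line is attached at each corner $c_i$. Each side is parametrized with the attachment point at $0$. Positive parameters correspond to the red half in a triangle and to the blue half in a diangle. The measure is the counting measure on the vertices not lying on the sides.

\begin{lemma}\label{same}
If the perimeters are positive, the gluing of these ideal pieces is the map of Theorem \ref{bgm}, with the same boundaries. For $\Theta_0$, it is this map with a half-line attached at each marked vertex.
\end{lemma}

\begin{proof}
Draw the contour of one of the three new faces as a periodic lattice path, where red edges are up steps and blue edges are down steps. Attachment points are peaks, the corners $c_i$ are valleys, and the descent over one period is the perimeter. Sewing identifies each up step with the first later down step at the same height.

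In the gluing, the two slopes of each peak are identified at equal heights, and the two slopes of each valley continue downwards as one half-line. An up step is thus carried across the valleys lying above it, and is identified with the same down step as before. If the perimeter is positive, every edge of a half-line is carried to a down step in this way, and remote edges are carried to the unmatched ones. If it is zero, the half-lines merge below the lowest valley, which is the marked vertex.
\end{proof}

\subsection{The definition}\label{sec:def}

Attach a half-line to $S$ at each $x_i$, and call the result $\widehat S$. Let $s_1,s_2,s_3$ be defined by $d(x_i,x_j)=s_i+s_j$. Extend $G_j$ to an isometric embedding of $\R$ in $\widehat S$ such that $G_j(-s_{j+1})=x_{j+1}$ and $G_j(s_{j+2})=x_{j+2}$.

Let $U$ be a component of $S\setminus G$, and let $\Delta$ be its prime end compactification. This is a closed disk, with a continuous map $p:\Delta\to S$ that sends the interior homeomorphically onto $U$. The boundary of $\Delta$ runs once along $C$ and twice along each slit. It has three corners, lying above $x_i$ if $[x_i,y_i)$ is a slit of $U$ and above $y_i$ otherwise. At each corner attach a half-line, which $p$ maps onto the remaining part of the two extended geodesics. We obtain a space $\widehat\Delta$ with three lines $\beta_j:\R\to\widehat\Delta$ such that $p\circ\beta_j=G_j$.

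Call a path in $\widehat\Delta$ \emph{admissible} if it is a finite concatenation of arcs of the $\beta_j$ and of paths that stay in the interior of $\Delta$ except possibly at their endpoints. Its length is the length of its image under $p$. Let $\bT(U)$ be $\widehat\Delta$ equipped with the infimum of lengths of admissible paths, with the sides $\beta_j$, and with the measure $\mu$ on the interior. Lemma \ref{key} will show that $\bT(U)$ is an ideal triangle, for the cyclic order $j\mapsto j-1$. Reversing the parametrization of all sides gives an ideal triangle $\bT^*(U)$, for the order $j\mapsto j+1$.

Number the edges of $\Theta_0$ so that edge $j$ is not incident to face $j$. Its two vertices $v$ and $v^*$ carry these two cyclic orders respectively. For a skeleton $\Gamma$ with perimeters $a$, fix a bijection between the half-edges of $\Gamma$ and those of $\Theta_0$ that commutes with $\sigma$.

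\begin{definition}
Let $U,U'$ be the two components of $S\setminus G$. Let $\bP_a^U$ be the gluing along $\Gamma$ of $\bT(U)$ at $v$, of $\bT^*(U')$ at $v^*$, and of three lines. The Brownian pair of pants $\bP_a$ is $\bP_a^U$ where $U$ is chosen by a fair coin. It is equipped with its measure and its boundaries $\partial_1,\partial_2,\partial_3$.
\end{definition}

In other words, $\lambda_h(t)$ is glued to $\lambda_{\iota h}(e(h)-t)$. The proof of Theorem \ref{main} will show that the law of $\bP_a$ does not depend on the choices made above.

\subsection{Three geometric lemmas}

\begin{lemma}\label{proj}
Let $X$ be a gluing of ideal pieces along $\Gamma$. If all perimeters are at least $2\eta>0$, every side is mapped isometrically into $X$ on each parameter interval of length $\eta$. If $\Gamma=\Theta_0$, every side is mapped isometrically on the whole of $\R$.
\end{lemma}

\begin{proof}
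In an ideal triangle, set $b_h(z)=\lim_{t\to\infty}(t-d(z,\lambda_h(t)))$. These functions are $1$-Lipschitz, with $b_h(\lambda_h(t))=t$ and $b_{\sigma h}(\lambda_h(t))=-t$. For $h\neq h'$ and large $t$, the points $\lambda_h(t)$ and $\lambda_{h'}(t)$ are at distance $2t$, so that $b_h+b_{h'}\leq0$. Send $z$ to the point at height $b_h(z)$ on leg $h$ of the tripod if $b_h(z)>0$, and to the centre if there is no such $h$. This map is $1$-Lipschitz, since $b_h(z)+b_{h'}(z')\leq b_h(z)-b_h(z')$ for $h\ne h'$. It sends each side to the corresponding side and preserves parameters. In an ideal diangle, the function $\lim_{t\to\infty}(t-d(\cdot,\rho_h(t)))$ is a map to the line with the same properties.

Suppose that the perimeters are positive. Let $\gamma_h:[0,\infty)\to\Gamma$ follow $h,\sigma\iota h,(\sigma\iota)^2h,\dots$ at unit speed. Set $L_h(t)=\gamma_h(t)$ for $t\geq0$ and $L_h(t)=\gamma_{\sigma h}(-t)$ for $t\leq0$. Then $L_h(t)=L_{\iota h}(e(h)-t)$. Map leg $h$ of a tripod to $\Gamma$ by $\gamma_h$, and map the line of the edge $\{h,\iota h\}$ by $L_h$. These maps agree on glued points, so we get a $1$-Lipschitz map $\varphi:X\to\Gamma$ sending $\lambda_h(t)$ to $L_h(t)$. The path $L_h$ never backtracks, and cycles of $\Gamma$ have length at least $2\eta$. Hence $L_h$ is isometric on intervals of length $\eta$, and the claim follows.

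For $\Theta_0$, replace $\Gamma$ by a tripod whose legs are indexed by the faces, and let $\gamma_h$ be the leg of the face containing $h$. Each $L_h$ is then isometric on $\R$.
\end{proof}

\begin{lemma}\label{reroute}
In a geodesic space, let $N$ closed geodesic arcs or lines be given. Any two points are joined by a geodesic made of at most $2N+1$ arcs, each of which is either contained in one of the given sets, or meets their union at most at its endpoints.
\end{lemma}

\begin{proof}
Follow a geodesic until it first hits one of the sets. Replace its portion up to its last visit of this set by an arc of the set, which has the same length. Repeat with the remaining portion and the remaining sets.
\end{proof}

A sequence of rescaled discrete ideal diangles is \emph{thin} if they have a common bound, and if their mesh, their mass and the maximal distance from a point to the union of the sides all tend to $0$.

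\begin{lemma}\label{kkm}
Consider a planar map with one boundary face and inner faces of degree $4$, whose contour is split into three arcs. If every vertex is within distance $r$ of the contour, some vertex is within distance $r+2$ of each of the three arcs. Consequently, thin diangles with converging exceedances converge to the line.
\end{lemma}

\begin{proof}
After filling the inner faces, the map is a continuous image of a closed disk whose boundary runs along the contour. Let $F_q$ be the union of the closed cells having a vertex within distance $r$ of arc $q$. The three closed sets $F_q$ cover the map and $F_q$ contains arc $q$. By the Knaster--Kuratowski--Mazurkiewicz lemma, they have a common point. Any vertex of the smallest cell containing this point has the required property.

For a diangle, truncate the half-lines far away, and use as arcs the side $\rho_{\iota h}$ and the two parts of $\rho_h$ on either side of an integer $t$. Since $\rho_h$ is a geodesic, the vertex obtained is within $3(r+2)$ of $\rho_h(t)$. So some $\rho_{\iota h}(t')$ is within $4(r+2)$ of $\rho_h(t)$. The projection to the line gives $|e(h)-t'-t|\leq4(r+2)$. Therefore $d(\rho_h(t),\rho_{\iota h}(e(h)-t))\leq8(r+2)$, which proves the second assertion.
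\end{proof}

\begin{proposition}\label{geom}
Almost surely, $\bP_a$ has Hausdorff dimension $4$ and mass $1$, and $\partial_i$ is a locally geodesic closed curve of length $a_i$. With positive probability, two of the boundaries share an arc.
\end{proposition}

\begin{proof}
Away from the images of the sides, $\bP_a$ is locally isometric to $S\setminus G$, with the same measure. These images are covered by finitely many rectifiable curves. Together with Lemma \ref{proj}, this gives the first sentence.

Let $s=\max_i s_i$. For $t\geq s$, the image of $\lambda_h(t)$ lies on the boundary associated with the face of $h$. Choose an edge of length $e>0$ separating two distinct faces. On the event $\{2s<e\}$, which has positive probability, the points $\lambda_h(t)$ and $\lambda_{\iota h}(e-t)$ are glued together and lie on both boundaries for all $t\in[s,e-s]$.
\end{proof}

\section{Preliminary convergence results}\label{sec:aux}

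\subsection{Continuity of the gluing}

\begin{proposition}\label{glue}
Consider skeletons with the same underlying map, whose edge lengths converge, and whose limiting perimeters are positive. For each $n$, let $X_n$ be a gluing of rescaled discrete ideal pieces along the $n$-th skeleton. If the five pieces converge, then $X_n$ converges to the gluing of their limits in the marked GHP sense.
\end{proposition}

\begin{proof}
Let $K$ be a common bound. Write $d_n$ and $d_\infty$ for the glued pseudo-distances on $Y_n$ and $Y$. The spaces, their measures and their boundaries are images of $Y_n^{2K}$ and $Y^{2K}$, of the measures on these sets, and of the arcs $\lambda_h([K,2K])$. By compactness, it is therefore enough to prove that
\[
d_n(y_n,z_n)\to d_\infty(y,z)\qquad\text{whenever }y_n,z_n\in Y_n^{2K},\ y_n\to y,\ z_n\to z .
\]
Any chain in $Y$ is approximated by chains in $Y_n$ using the same side parameters, so $\limsup d_n(y_n,z_n)\leq d_\infty(y,z)$. For the other inequality, we show that $d_n(y_n,z_n)$ is the cost of a chain in $Y_n^{2K}$ with a bounded number of links. Such chains have subsequential limits, which are chains from $y$ to $z$.

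Call \emph{flag} a pair $(h,t)$. It represents the two glued points $\lambda_h(t)$ and $\rho_h(t)$. By Lemma \ref{proj}, the flags with $|t|\leq2K$ can be covered by $N$ intervals, with $N$ independent of $n$, that are mapped isometrically into $X_n$. These $N$ geodesic arcs cover the images of all sides. By Lemma \ref{reroute}, the images of $y_n$ and $z_n$ are joined by a geodesic made of at most $2N+1$ arcs, and each arc lifts to a path of the same length in a single piece, inside $Y_n^{2K}$. It remains to join two side points of $Y^{2K}_n$ having the same image by a chain of zero cost with a bounded number of links.

Say that two distinct flags are adjacent if they represent the same point in a triangle or in a diangle. The flags of our two points are joined by a path of adjacent flags, and we take a shortest one.

A flag with $|t|>K$ has exactly two neighbours. The step through the triangle changes $t$ into $-t$. The step through the diangle changes $t$ into $e(h)-t$, so it also changes the sign, and it weakly decreases $|t|$ if $t>0$ and weakly increases it if $t<0$. In the region $|t|>K$, our path alternates between the two kinds of steps. Hence $|t|$ is monotone along any portion contained in this region. Since a step changes $|t|$ by at most $K$ there, the path cannot enter the region $|t|>2K$ and leave it again.

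All flags of the path thus satisfy $|t|\leq2K$. They have the same image in $X_n$, so each of the $N$ intervals contains at most one of them. The path has at most $N$ flags, which completes the proof.
\end{proof}

\subsection{The slices are negligible}\label{sec:red}

Let $X$ be uniform in $\Q_n(\ell)$. Decompose it by Theorem \ref{bgm}, and cut each diangle by Proposition \ref{slices}. We obtain two triangles, three balanced diangles, and $k=(\ell_1+\ell_2+\ell_3)/2$ slices, since $k$ is the total edge length of the skeleton.

Reassemble the first five pieces along $\Theta_0$. For the triangles we use the bijection between half-edges fixed in Section \ref{sec:def}, and for the diangles any fixed rule. This gives $Q\in\Q_M(0)$ for some $M\leq n$, where $Q$ is a point if $M=0$. The correspondence between $X$ and the family formed by $Q$ and the slices is bijective. Hence, given the numbers of inner faces of $Q$ and of each slice, these maps are independent and uniform. Let $\delta$ be the largest diameter of a slice.

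\begin{lemma}\label{small}
For $r\geq1$ we have $\P(\delta>r\mid M)\leq C(n-M)r^{-4}$. If $k=o(\sqrt n)$, then $M/n\to1$ in probability.
\end{lemma}

\begin{proof}
A slice with no inner face is an edge. The diameter of a slice with $j\geq1$ inner faces is at most twice that of the associated quadrangulation, up to an additive constant. The law of this quadrangulation is at most twice the uniform law on rooted quadrangulations. The first assertion follows from \eqref{moment}, Markov's inequality and a union bound.

By Tutte's formula, $|\Q_m(0)|=\frac12 3^m\binom{2m}{m}$ for $m\geq1$. Set $\alpha_m=12^{-m}|\Q_m(0)|$ and $\alpha_0=1$, so that $\alpha_m$ is of order $(m+1)^{-1/2}$. Since $R(1/12)=2$, the numbers
\[
p_k(j)=2^{-k}12^{-j}[g^j]R^k=\frac{k}{2j+k}\binom{2j+k}{j}2^{-2j-k}\leq k(2j+k)^{-3/2}
\]
sum to $1$ over $j\geq0$. The probability that $M=n-j$ is proportional to $\alpha_{n-j}p_k(j)$. We have $\sum_{j>n}p_k(j)\to0$, so the normalizing sum is at least $cn^{-1/2}$ for large $n$. On the other hand, for $\varepsilon>0$,
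\[
\sum_{\varepsilon n\leq j\leq n}\alpha_{n-j}p_k(j)\leq k(\varepsilon n)^{-3/2}\sum_{m\leq n}\alpha_m=O(k/n)=o(n^{-1/2}).\qedhere
\]
\end{proof}

\section{Convergence to the Brownian pair of pants}\label{sec:conv}

\subsection{Statement of the result}

\begin{theorem}\label{main}
Let $a\in(0,\infty)^3$, and let $\ell^n$ be triples of positive integers with even sums such that $\kappa_n\ell^n\to a$. Let $X_n$ be uniform in $\Q_n(\ell^n)$, with distances multiplied by $\kappa_n$, with mass $1/n$ on each vertex, and marked with its three boundaries. Then $X_n$ converges in distribution to $\bP_a$ in the marked GHP sense.
\end{theorem}

The main step is the following deterministic statement. We write $\overline Q$ for the mirror image of a map $Q$. It is the same marked metric space, but its pieces are different.

\begin{lemma}\label{key}
Let $Q_n\in\Q_{m_n}(0)$, with distances multiplied by $\kappa_n$ and masses by $1/n$. Assume that $Q_n$ converges in the marked GHP sense to a space $(S,x_1,x_2,x_3)$ satisfying {\rm(B1)--(B3)}. Let $T_n$ and $T_n^*$ be its ideal triangles at $v$ and $v^*$. Every subsequence has a further subsequence along which the following holds, for a suitable labelling $U,U'$ of the components of $S\setminus G$.
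\begin{itemize}
\item[(i)] The three diangles of $Q_n$ are thin, $T_n\to\bT(U)$ and $T_n^*\to\bT^*(U')$.
\item[(ii)] The same holds for $\overline Q_n$, with $U$ and $U'$ interchanged.
\end{itemize}
\end{lemma}

\subsection{Reduction to the sphere}

Let us derive Theorem \ref{main} from Lemma \ref{key}. By splitting the sequence, we may assume that the skeletons with perimeters $\ell^n$ all have the same underlying map.

Let $Q_n,M_n,\delta_n$ be associated with $X_n$ as in Section \ref{sec:red}. Let $\widetilde X_n$ be the element of $\Q_n(\ell^n)$ associated with $\overline Q_n$ and the same slices. Reflection preserves the uniform law on $\Q_m(0)$, so $\widetilde X_n$ has the same law as $X_n$.

By Lemma \ref{small}, $M_n/n\to1$ and $\kappa_n\delta_n\to0$ in probability. By \eqref{sphere}, $Q_n$ converges in distribution to $(S,x_1,x_2,x_3)$. By Skorokhod's theorem, we can couple the maps so that these three convergences hold almost surely. Fix a realization for which they hold and (B1)--(B3) are satisfied, and take a subsequence as in Lemma \ref{key}.

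We check that the diangles of $X_n$ are thin. Such a diangle $D$ is the union of a balanced diangle $D^0$ of $Q_n$ and of slices. Each slice has an edge on the contour of $D$. Each point of the contour of $D^0$ lies on the contour of $D$ or in a slice. So the distance to the contour in $D$ exceeds its maximum in $D^0$ by at most $\kappa_n\delta_n$.

Without its half-lines, $D$ has diameter at most $\diam(D^0)+\kappa_n(e+2\delta_n)$, where $e$ is its exceedance. Its sides are geodesics, so this provides a common bound. The sides of $D^0$ and $D$ contain $O(n^{1/4})$ vertices, and the inner faces of the slices are incident to at most $4(n-M_n)$ vertices. Hence the mass of $D$ tends to $0$.

By Lemma \ref{kkm}, the diangles converge to lines. The triangles of $X_n$ are those of $Q_n$. Lemma \ref{same} and Proposition \ref{glue} now give $X_n\to\bP_a^U$. Here we use that only $O(n^{1/4})$ vertices of $X_n$ lie on the images of the sides, so that omitting them from the measure is harmless. In the same way, $\widetilde X_n\to\bP_a^{U'}$. For every bounded continuous function $F$, we get
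\[
F(X_n)+F(\widetilde X_n)\longrightarrow F(\bP_a^U)+F(\bP_a^{U'}).
\]
The right-hand side does not depend on the labelling of the components, so this convergence holds almost surely along the whole sequence. In particular the right-hand side is measurable. Taking expectations gives $\E[F(X_n)]\to\E[F(\bP_a)]$.

The law of $X_n$ does not involve the bijection between half-edges, so neither does the law of $\bP_a$. If $a_i=a_j+a_k$, both a theta graph and a dumbbell have perimeters $a$. We can then choose a sequence with $\ell_i^n=\ell_j^n+\ell_k^n$, to which the argument applies with either skeleton. The two constructions thus give the same law. This proves Theorem \ref{main}. \qed

\subsection{Proof of the key lemma}

By Lemma \ref{same}, the gluing of the five ideal pieces is $Q_n$ with three half-lines. Let $\pi_n$ be the projection from the pieces to this space, and let $G^n$ be the image of all sides. A side has \emph{index} $j$ if it is associated with edge $j$ of $\Theta_0$. In this proof we reverse the sides associated with half-edges at $v^*$, so that all sides of index $j$ run in the same direction. For a piece $E$, we write $\partial E$ for the union of its sides and $E^\circ=E\setminus\partial E$.

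\paragraph{Step 1: subsequential limits.} By Lemma \ref{proj}, a side of index $j$ projects to a geodesic line through $x^n_{j+1}$ and $x^n_{j+2}$. It reaches them at parameters $-s^n_{j+1}$ and $s^n_{j+2}$, where $s_i^n$ is the depth of the lowest valley in face $i$. It follows that $d(x_i^n,x_j^n)=s_i^n+s_j^n$, so $s_i^n\to s_i$, and the pieces have a common bound. By (B2), the projections of the sides of index $j$ converge uniformly to $G_j$.

If $z$ lies in a piece $E_n$ at distance $r>0$ from $\partial E_n$, then $\pi_n(z)$ is at distance $r$ from $G^n$. Moreover, $\pi_n$ maps the open ball of radius $r/2$ around $z$ isometrically onto the corresponding ball of $Q_n$. It follows that the pieces, truncated at their common bound, admit $\varepsilon$-nets of bounded size for every $\varepsilon>0$.

Along a subsequence, each piece therefore converges to an ideal piece $E$, and $\pi_n$ converges to a $1$-Lipschitz map $\pi:E\to\widehat S$ sending sides of index $j$ to $G_j$. The properties above pass to the limit. We have $d(z,\partial E)=d(\pi(z),G)$ for $z\in E^\circ$, and $\pi$ is an open, bijective local isometry from the disjoint union of the five sets $E^\circ$ onto $S\setminus G$. Since $\mu(G)=0$, the measure of $E$ is carried by $E^\circ$, and $\pi$ maps it to the restriction of $\mu$.

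Each $\pi(E^\circ)$ is thus a union of components of $S\setminus G$, and its topological boundary is contained in $\pi(\partial E)$. The boundary of either component contains the Jordan curve $C$, which is not contained in a single $G_j$. Hence $E^\circ$ is empty for the diangles, which means that they are thin.

If $E^\circ$ were empty for a triangle, Lemma \ref{kkm} would provide a point on all three of its sides, contradicting (B3). So each limiting triangle covers exactly one component. Let $T$ and $T^*$ be the limits of $T_n$ and $T_n^*$, and let $U$ and $U'$ be their components. By (B3), the fibres of $\pi$ in each triangle have at most two points.

\paragraph{Step 2: the slits.} Fix $i$, and let $j,k$ be the two other indices. For $u\geq 0$, write $\lambda_j[u]$ and $\lambda_k[u]$ for the points of the sides of index $j$ and $k$ at distance $u$ from the point above $x_i$, in the direction of $C$. We have $\lambda_j[0]=\lambda_k[0]$ in both triangles. Let $\tau=d(x_i,y_i)$. Suppose that $\tau>0$ and, say, that $[x_i,y_i)$ is a slit of $U$. We claim that, for $0<u\leq\tau$,
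\begin{equation}\label{slit}
\lambda_j[u]\neq\lambda_k[u]\ \text{ in }T,\qquad \lambda_j[u]=\lambda_k[u]\ \text{ in }T^*.
\end{equation}

Assume that $\lambda_j[u]=\lambda_k[u]=w$ in $T$. Then $T_n$ contains a path $\omega_n$ of length $o(1)$ between the corresponding points of its two sides. By planarity, every path in $T_n$ from the point above $x_i^n$ to the side of index $i$ meets $\omega_n$.

Now $U$ contains points arbitrarily close to $x_i$, and points arbitrarily close to a given point of $G_i\setminus(G_j\cup G_k)$. The fibres of these two points in $T$ are singletons different from $w$, so the lifts of the approximating points are close to these singletons. Join two such approximating points by a path in $U$, lift it to $T^\circ$, and add a short geodesic at each end. This gives a path in $T$ from $\lambda_j[0]$ to the side of index $i$ that avoids $w$. Approximating it in $T_n$, we obtain a path that avoids $\omega_n$ for large $n$. This contradiction proves the first part of \eqref{slit}.

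For the second part, note that the projections to $Q_n$ of the points $\lambda_j[u]$ and $\lambda_k[u]$ of $T_n$ have the same limit. They are joined by a path of length $o(1)$, which by (B3) avoids the sides of index $i$. This path lifts to a finite sequence of paths in the pieces, possibly reduced to points, each starting at a point glued to the end of the previous one. Gluing preserves the index of a side, and both sides of a diangle have the same index. So one of these paths joins the sides of index $j$ and $k$ inside a triangle. Its endpoints project close to $\pi(\lambda_j[u])$, hence have parameters $u+o(1)$. In the limit, $\lambda_j[u]=\lambda_k[u]$ holds in $T$ or in $T^*$. It fails in $T$, so \eqref{slit} is proved. If the slit belongs to $U'$, the roles of $T$ and $T^*$ are exchanged.

\paragraph{Step 3: identification of the triangles.} We treat $T$, the other case being identical. On the interior of $\Delta$, define $\psi=\pi^{-1}\circ p$, with values in $T^\circ$.

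A point $z\in\partial\Delta$ has arbitrarily small neighbourhoods whose intersections with the interior of $\Delta$ are connected. By compactness, the set of limit points of $\psi$ at $z$ is nonempty and connected. It is contained in the finite set $\pi^{-1}(p(z))$, so it is a singleton. Thus $\psi$ extends continuously to $\Delta$.

We have $\psi\circ\beta_j=\lambda_j$ wherever the fibre is a singleton. By \eqref{slit}, this covers all of $\partial\Delta$ except the slits. Along a slit, $\psi\circ\beta_j$ takes its values in $\{\lambda_j[u],\lambda_k[u]\}$ for $0<u\leq\tau$, and equals $\lambda_j[u]$ for $u$ slightly larger than $\tau$. The two candidates are distinct for $0<u\leq\tau$, so continuity forces $\psi\circ\beta_j=\lambda_j$ there too.

Extend $\psi$ to the half-lines of $\widehat\Delta$ by the same formula, which is consistent by \eqref{slit}. Then $\psi:\widehat\Delta\to T$ is continuous and onto. It is injective by the first part of \eqref{slit}. Hence it is a homeomorphism.

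Since $\pi$ is a local isometry on $T^\circ$ and the sides are geodesics, $\psi$ preserves the length of admissible paths. Conversely, by Lemma \ref{reroute} applied to the three sides, any two points of $T$ are joined by a geodesic whose preimage under $\psi$ is admissible. Therefore $\psi$ is an isometry from $\bT(U)$ onto $T$, which preserves the sides and the measure. This proves (i).

\paragraph{Step 4: the mirror image.} After a further extraction, (i) also holds for $\overline Q_n$, with some labelling of the components. Let $\overline T_n$ be its triangle at $v$, viewed in $Q_n$. Fix $u\in U$ and $u'\in U'$, and vertices $u_n\to u$ and $u_n'\to u'$. For a closed path $c$ of $Q_n$ avoiding these vertices, let $I(c)$ be its winding number around $u_n$ in the sphere punctured at $u'_n$.

Let $c_n$ and $\overline c_n$ be the contours of $T_n$ and $\overline T_n$, extended along their sides to the marked vertices, and oriented so as to visit $x_1^n,x_2^n,x_3^n$ in this order. The triangle $T_n$ lies to the left of $c_n$, and $\overline T_n$ lies to the right of $\overline c_n$. For large $n$, each of them contains exactly one of $u_n,u_n'$. Thus $I(c_n)=1$, while $I(\overline c_n)=1$ if and only if $\overline T_n$ contains $u_n'$. It remains to show that $I(c_n)=I(\overline c_n)$.

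The two contours have the same uniform limit. As a cycle, $c_n-\overline c_n$ is therefore a sum of closed paths that have diameter $o(1)$ and lie within distance $o(1)$ of $G$. By (B1), for each $z\in G$ there is a path from $u$ to $u'$ avoiding $z$. By compactness, there are $\varepsilon>0$ and finitely many paths from $u$ to $u'$ such that each ball of radius $\varepsilon$ centred on $G$ is avoided by one of them. Approximating these paths in $Q_n$, we see that for large $n$ none of our small closed paths separates $u_n$ from $u_n'$. They all have winding number zero, and (ii) follows. \qed

\section{Long boundaries}\label{sec:long}

When the boundaries are much longer than $n^{1/4}$, the triangles are no longer visible and only the skeleton remains.

\begin{theorem}\label{long}
Let $a\in(0,\infty)^3$. Assume that $L_n/n^{1/4}\to\infty$ and $\ell^n/L_n\to a$, and let $X_n$ be uniform in $\Q_n(\ell^n)$. With distances divided by $L_n$, the space $X_n$ marked with its boundaries converges in probability, in the marked Gromov--Hausdorff sense, to $\Gamma_a$ marked with the contours of its faces.
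\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:conv} and give all pieces the zero measure. Since $M_n\leq n$, the bound \eqref{moment} and Lemma \ref{small} show that $\diam(Q_n)/L_n$ and $\delta_n/L_n$ tend to $0$ in probability. Along subsequences we may assume that this holds almost surely, and that the skeletons have the same underlying map.

Consider a piece of $Q_n$ without its half-lines. Its sides project to geodesics of $Q_n$, and each of its points is within distance $\diam(Q_n)$ of a side. Its diameter is therefore $o(L_n)$. So the rescaled ideal triangles converge to tripods. As in the proof of Theorem \ref{main}, the diangles of $X_n$ are thin, and they converge to lines. By Proposition \ref{glue}, $X_n$ converges to the gluing $X$ of the trivial pieces.

In $X$, the points $\lambda_h(t+e(h))$ and $\lambda_{\sigma\iota h}(t)$ coincide for every $t\geq0$. Hence the arcs $\lambda_h([0,e(h)])$ cover $X$, and they define a $1$-Lipschitz surjection from $\Gamma_a$ onto $X$. The map $\varphi$ from the proof of Lemma \ref{proj} is a $1$-Lipschitz inverse of it, and sends $\partial_i$ to the contour of face $i$. Thus $X$ is isometric to $\Gamma_a$ as a marked space.
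\end{proof}

\end{document}
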